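\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\om}{\omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}

\title{A Short Proof of the Multi-Resolvent Local Laws\\ for Random Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

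\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the averaged and isotropic multi-resolvent local laws of Erd\H{o}s and Riabov for random band matrices with $W\gg\sqrt N$. It covers the same variance profiles, entry distributions, symmetry classes and observables, with the same spatial decay. It uses no stochastic flow, no global law and no Green function comparison. Instead we differentiate expectations along the path $\sqrt sH$ and expand in cumulants. Only chains of length at most two and one Schatten norm enter the bootstrap. We also correct one case of the original statement: for a single resolvent and general test vectors, the deterministic approximation must include the term $-m^4\E H^3$.
\end{abstract}

{\small\noindent\emph{Keywords and phrases:} Random band matrix, Local law, Delocalization, Cumulant expansion}

\section{Introduction}

\subsection{General background}
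A random band matrix is an $N\times N$ Hermitian matrix $H$ with independent entries whose variances decay beyond distance $W$ from the diagonal. Its bulk eigenvectors were predicted to delocalize once $W$ exceeds $\sqrt N$ \cite{CMI,FM}. Yau and Yin \cite{YY} proved this for a complex Gaussian block model. Erd\H{o}s and Riabov \cite{ER} treated general variance profiles and entry distributions, in both symmetry classes.

\subsection{Informal description of the main result}
The main theorem of \cite{ER}, Theorem 3.3 there, concerns chains $G_1A_1G_2\cdots G_k$ of resolvents $G_j=(H-z_j)^{-1}$ and diagonal matrices $A_j$. Let $\eta\sim|\im z_j|\gg1/N$ and $\ell=\min\{W/\sqrt\eta,N\}$. The theorem approximates such a chain by a deterministic matrix, with relative error $(\ell\eta)^{-1}$ for traces and $(\ell\eta)^{-1/2}$ for matrix elements. The bounds retain the spatial decay of every resolvent.

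We reprove this theorem under the same assumptions. One of its assertions, the isotropic law for $k=1$, is false as stated when the entries are skewed (Remark~\ref{rem:K}). We prove it with the stated error bound after adding the missing deterministic term. All other assertions are proved unchanged. We do not revisit the separate refinement for traceless observables \cite[Theorem 3.4]{ER}, from which quantum unique ergodicity and universality are deduced there.

\subsection{Informal description of the main methods}
The proof in \cite{ER} starts from a global law and alternates an Ornstein--Uhlenbeck flow with a Green function comparison. It truncates a hierarchy of chains and spreads the resulting loss over many lengths. Further arguments handle the deterministic approximations, general test vectors and observables, and real matrices. Three observations remove most of this work.

\emph{No stochastic flow is needed.} The derivative of $\E\Phi(\sqrt sH)$ in $s$ is the It\^o drift of a matrix Brownian motion, plus terms with higher cumulants. Along the usual characteristic, power counting disposes of the latter. The path starts at $0$, where the local law is exact, and ends at $H$ itself.

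\emph{No truncation is needed.} Let $S^x$ be the diagonal matrix formed by a row of the variance profile. The size of every chain is controlled by the norms of $\sqrt{S^x}Gu$ and $\sqrt{S^x}G\sqrt{S^y}$. We bound these first, with their spatial decay. The local laws then follow by induction on the length.

\emph{The deterministic approximation needs no separate analysis.} It is close to a random chain whose size is already known.

\subsection{History and related results}
Characteristics go back to Pastur \cite{P} and were brought to band matrices in \cite{DY,YY}. Flows that end at a non-Gaussian law, and so need no comparison, appear in \cite{SW} for Wigner matrices and in \cite{HK} for Erd\H{o}s--R\'enyi graphs. Cumulant expansions, also along interpolations, are classical \cite{KKP,LP}, and were applied to trace moments in \cite{BH}. We have not seen them used in place of the stochastic characteristic flow.

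The work closest to our second observation is that of Lai and Yang \cite{LY}, on a two-dimensional complex Gaussian block model. The idea of closing the hierarchy at length two through operator, Hilbert--Schmidt and Schatten norms of resolvent blocks is theirs. The operator bound in their local law carries no spatial decay, which we need and obtain in Section~\ref{sec:schatten}. Fan, Yang and Yin \cite{FYY} avoid long loops for complex Gaussian power-law matrices by using the $T$-variables of \cite{EKYY}. To our knowledge, \cite{ER} has remained the only proof for general entries and chains of every length.

From \cite{ER} we take the control functions, the induction on the number of general observables, and a resummation for real matrices. The subtraction \eqref{eq:phi} is a dual form of the sum-zero operator of \cite{YY} and the observable regularization of \cite{ER}. We apply it to one observable, where \cite{ER} needs two.

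\subsection{Notations and conventions}
The letters $a,b,c,d,q,x,y$ used as indices denote sites of $\mathbb Z/N\mathbb Z$, with periodic distance $|x-y|_N$. The letters $u,v$ denote vectors, $T_{uv}=\langle u,Tv\rangle$, and a site is identified with its coordinate vector $e_x$. Absolute values of matrices and inequalities between them are entrywise, except for $|\widehat Z|$ in Section~\ref{sec:schatten}. Constants in $\lesssim$ and $\sim$ may depend on all fixed parameters, but not on $N$ or $W$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $O(N^{-D})$ for every $D$. We write $f\prec g$ if $|f|\le N^\nu g$ w.v.h.p.\ for every $\nu>0$. Such statements are uniform in all deterministic parameters.

\section{The model and its control functions}

\begin{Def}[Random band matrix]
Let $N^{1+\zeta_0}\le W^2\le N^2$ for a fixed $\zeta_0>0$. Let $S$ be symmetric, with $0\le S_{ab}\lesssim1/W$ and $\sum_aS_{ab}=1$. Set $H_{ab}=\sqrt{S_{ab}}\,h_{ab}$, where $h=h^*$ has independent centered entries for $a\le b$, with variance one and uniformly bounded moments of each order. Either $h$ is real, or $\E h_{ab}^2=0$ for $a\ne b$.
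\end{Def}

Let $m=m(z)$ solve $-1/m=z+m$ with $\im m\,\im z>0$. Fix $0<\delta_0<\zeta_0$, a small $\kappa>0$ and a large $C_0\ge3$, and put
\[
\mathbb D=\bigl\{z:\ |\im z|\ge N^{-1+\delta_0},\ |z|\le C_0,\ |(m/|m|)^2-1|\ge\kappa\bigr\}.
\]
On $\mathbb D$ we have $|\im m|\sim|m|\sim1$ and $1-|m|^2\sim|\im z|$. For a pair $z,z'\in\mathbb D$ let $\xi=m(z)m(z')$ and $\Theta(z,z')=\xi S(1-\xi S)^{-1}$. The pair is \emph{saturated} if $z,z'$ lie in opposite half planes. Finally, let
\[
\ell(\eta)=\min\{W/\sqrt\eta,N\},\qquad d_\eta(x,y)=\min\{1,(|x-y|_N+W)/\ell(\eta)\}.
\]

\begin{Def}[Admissible profile]\label{def:adm}
The profile $S$ is admissible if there are symmetric matrices $\Up_\eta$ with positive entries, $N^{-1+\delta_0}\le\eta\le C_0$, with the following properties. Write $\om^\eta_{xy}=(\ell(\eta)\eta\,(\Up_\eta)_{xy})^{1/2}$. In (A1) and (A5), $\eta=\min\{|\im z|,|\im z'|\}$; elsewhere $\eta\le\eta'$ are arbitrary.
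\begin{itemize}
\item[(A1)] $|\Theta(z,z')|\lesssim\Up_\eta$ for saturated pairs, and $|\Theta(z,z')|\lesssim\Up_1$ otherwise.
\item[(A2)] $N^{-C}\le\om^\eta_{xy}\lesssim1$ and $\Up_{\eta'}\lesssim\Up_\eta$. If $\eta\le(W/N)^2$, then $\om^\eta_{xy}\sim1$.
\item[(A3)] $\om^{\eta'}_{xa}\om^\eta_{ay}\lesssim\om^\eta_{xy}$ and $\sum_a\om^{\eta'}_{xa}\om^\eta_{ay}\lesssim\ell(\eta')\,\om^\eta_{xy}$.
\item[(A4)] $\sum_ad_\eta(x,a)\,\om^{\eta'}_{xa}\om^\eta_{ay}\lesssim\ell(\eta')^2\ell(\eta)^{-1}\om^\eta_{xy}$.
\item[(A5)] For saturated pairs with $\eta\ge(W/N)^2$, $\ |\Theta_{ab}-\Theta_{ac}|\lesssim d_\eta(b,c)\bigl((\Up_\eta)_{ab}+(\Up_\eta)_{ac}\bigr)$.
\end{itemize}
\end{Def}

These conditions are a subset of those in \cite[Definition 2.4]{ER}, rewritten in terms of $\om$.

\section{Main result: Multi-resolvent local laws}

Let $S^x$ be the diagonal matrix with entries $S_{xa}$, and let $\cS[T]=\sum_qT_{qq}S^q$. Thus $\cS[T]_{qq}=\Tr[TS^q]$. For diagonal \emph{observables} $A_j$ put $G_{[i,j]}=G_iA_iG_{i+1}\cdots A_{j-1}G_j$. The deterministic approximations are the diagonal matrices given by $M_{[j,j]}=m_j:=m(z_j)$ and
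\begin{equation}\label{eq:M}
M_{[i,k]}=m_i\Bigl(A_iM_{[i+1,k]}+\sum_{j=i+1}^k\cS[M_{[i,j]}]M_{[j,k]}\Bigr).
\end{equation}
This determines $M_{[i,k]}$, because $|m_im_k|<1$.

Let $\tri A$ be the minimum of $\sum_xa_x$ over all $a_x\ge0$ with $|A|\le\sum_xa_xS^x$. Given minimizers $a,a'$ for $A,A'$, define
\[
\Up_{uv}=\sum_{x,y}|u_x|^2\Up_{xy}|v_y|^2,\qquad \Up_{uA}=\Up_{Au}=\sum_{x,y}|u_x|^2\Up_{xy}a_y,\qquad \Up_{AA'}=\sum_{x,y}a_x\Up_{xy}a'_y .
\]

\begin{theorem}[Multi-Resolvent Local Laws]\label{thm}
Let $S$ be admissible and fix $k$. Let $z_1,\dots,z_k\in\mathbb D$ satisfy $\max_j|\im z_j|\lesssim\eta:=\min_j|\im z_j|$, and put $\ell=\ell(\eta)$, $\Up=\Up_\eta$. Let $A_j$ be deterministic diagonal matrices and $u,v$ deterministic vectors. For $k\ge2$ set
\[
U^{\rm iso}=\sqrt{\Up_{uA_1}\Up_{A_1A_2}\cdots\Up_{A_{k-1}v}},\qquad U^{\rm av}=\sqrt{\Up_{A_1A_2}\cdots\Up_{A_{k-1}A_k}\Up_{A_kA_1}} .
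\]
Then
\begin{align}
\bigl((G-M)_{[1,k]}\bigr)_{uv}&\prec\frac{U^{\rm iso}}{(\ell\eta)^{(k-1)/2}},&
\Tr\bigl[(G-M)_{[1,k]}A_k\bigr]&\prec\frac{U^{\rm av}}{(\ell\eta)^{k/2}},\label{eq:laws}\\
\bigl(M_{[1,k]}\bigr)_{uv}&\prec\frac{U^{\rm iso}}{(\ell\eta)^{k/2-1}},&
\Tr\bigl[M_{[1,k]}A_k\bigr]&\prec\frac{U^{\rm av}}{(\ell\eta)^{k/2-1}}.\label{eq:sizes}
\end{align}
For $k=1$, with $K=\E H^3$, that is $K_{ab}=\E|H_{ab}|^2H_{ab}$,
\begin{equation}\label{eq:law1}
(G-m+m^4K)_{uv}\prec\sqrt{\Up_{uv}},\qquad \Tr[(G-m)A_1]\prec\frac{\tri{A_1}}{\ell\eta}.
\end{equation}
\end{theorem}

\begin{remark}[The third moment]\label{rem:K}\rm
In \cite{ER}, \eqref{eq:law1} is stated without $m^4K$. To see that this term is needed, take real, identically distributed $h_{ab}$ with $\E h_{ab}^3\ne0$, a block profile with entries $0$ and $1/(3W)$, and $u=v=N^{-1/2}(1,\dots,1)$. Then $|K_{uu}|\sim W^{-1/2}$, while $\Up_{uu}\lesssim1/(N\eta)$. By \eqref{eq:law1}, the uncorrected bound fails for $\eta\sim1$ and $W\le N^{1-c}$. The obstruction is already visible in the term $-z^{-4}\E H^3$ of the expansion of $\E G$ at infinity.

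The correction can be dropped if $K=0$, or if $u$ or $v$ is a coordinate vector, by \eqref{eq:K}. It can also be dropped if $\eta\le(W/N)^2$, since $\|K\|\lesssim W^{-1/2}$. In particular, \eqref{eq:law1} at $\eta=N^{-1+\delta_0}$, with $\delta_0$ arbitrarily small, gives isotropic delocalization of the bulk eigenvectors in the usual way.
\end{remark}

\section{Interpolation strategy}

\subsection{Setup and notations}
Let $\cZ$ consist of the given spectral parameters and their conjugates. For $z\in\cZ$, $s\in[0,1]$ and a matrix $X$ in the symmetry class of $H$, put
\[
z_s=z+(1-s)m(z),\qquad G=(X-z_s)^{-1}.
\]
From now on chains are built from these resolvents, with arbitrary $z_j\in\cZ$, and $M$ is defined by \eqref{eq:M} with $s\cS$ in place of $\cS$. We write $Y_{[i,j]}=G_{[i,j]}-M_{[i,j]}$. Probabilistic statements refer to $X=\sqrt sH$. Then $Y=0$ at $s=0$, and $s=1$ is the setting of the theorem.

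Let $\eta_s$ be the largest number $2^n\eta$ that exceeds neither $\eta\vee1$ nor $\min_{\cZ}|\im z_s|$. This is a left-continuous step function with $\eta_s\sim\eta+1-s$ and $\eta_1=\eta$. We add a formal time $\circ<0$, with $\eta_\circ=\eta\vee1$. The symbols $\ell_s,d_s,\Up_s,\om^s$ refer to $\eta_s$, and
\[
B_s=\frac1{\ell_s\eta_s},\qquad \om^s_{uv}=\sqrt{(\Up_s)_{uv}/B_s}.
\]
The index $s$ is often omitted. To a pair $z,z'\in\cZ$ we attach
\begin{equation}\label{eq:P}
\Theta_s=\frac{\xi S}{1-s\xi S},\qquad P_{s,t}=\frac{1-s\xi S}{1-t\xi S}=I+(t-s)\Theta_t,\qquad \partial_sP_{s,t}=-\Theta_sP_{s,t}=-\Theta_t .
\end{equation}
These operators act on a diagonal matrix through its diagonal. For example, $M_{[1,2]}=\xi(I+s\Theta_s)A_1$ and $\cS[M_{[1,2]}]=\Theta_sA_1$.

\begin{lemma}[Control Functions]\label{lem:control}
For $\circ\le s\le t\le1$ and fixed $\vartheta\ge1$,
\begin{gather}
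\frac1W\lesssim B_s\le B_t\le N^{-\delta_0}\frac{\ell_t}N,\qquad S\lesssim\Up_s\lesssim\Up_t,\qquad\om^s\lesssim\om^t,\qquad\om^t_{xx}\sim1,\qquad\sum_a\om^t_{xa}\lesssim\ell_t,\label{eq:c1}\\
\om^s_{ua}\om^t_{av}\lesssim\om^t_{uv},\qquad\sum_a(\om^s_{ua}\om^t_{av})^2\lesssim\ell_s(\om^t_{uv})^2,\qquad\sum_a(\om^s_{xa}\om^t_{ay})^\vartheta\lesssim\ell_s(\om^t_{xy})^\vartheta,\label{eq:c2}\\
\sqrt{WS_{ab}}\;\om^t_{bu}\lesssim\om^t_{au},\qquad\sum_b(S+\Up_\circ)_{ab}(\om^t_{bu})^2\lesssim(\om^t_{au})^2.\label{eq:c3}
\end{gather}
For $0\le s\le t\le1$,
\begin{equation}\label{eq:c4}
|\Theta_t|\lesssim\Up_t,\qquad|P_{s,t}|\lesssim I+\eta_s\Up_t,\qquad|P_{s,t}|\Up_s\lesssim\Up_t,\qquad|P_{s,t}|\Up_t\lesssim\frac{\eta_s}{\eta_t}\Up_t .
\end{equation}
Unsaturated pairs satisfy $|\Theta_t|\lesssim\Up_\circ$. For saturated pairs, the inequality in (A5) holds with $\Theta_t,d_t,\Up_t$ for every $t$. Finally, let $\varphi(a)$ be a product of boundedly many powers of functions $\om^t_{au}$, with bounded real exponents. Then, for the pair $z,\bar z$,
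\begin{equation}\label{eq:c5}
\varphi\lesssim\frac{\eta_t}{\eta_s}P_{s,t}S\varphi,\qquad\text{in particular}\qquad\varphi\lesssim S\varphi .
\end{equation}
\end{lemma}

The proof is in Section~\ref{sec:det}. We call a chain \emph{local} if $|A_j|\le S^{x_j}$ for some sites $x_j$, and we call $A_j$ \emph{special} if $A_j=S^{x_j}$. Define the weights
\[
w(u,x_1,\dots,x_{k-1},v)=B^{k-1}\om_{ux_1}\om_{x_1x_2}\cdots\om_{x_{k-1}v},\qquad w^{\rm av}(x_1,\dots,x_k)=B^k\om_{x_1x_2}\cdots\om_{x_kx_1}.
\]
For $k=1$ these are $\om_{uv}$ and $B\om_{x_1x_1}$. The fluctuation $\cX$ of a local chain, its weight $w$ and its target size $\fs$ are
\[
\begin{array}{llll}
\text{isotropic:}&\cX=(Y_{[1,k]})_{uv},&w=w(u,x_1,\dots,x_{k-1},v),&\fs=\sqrt B\,w,\\[2pt]
\text{averaged:}&\cX=\Tr[Y_{[1,k]}A_k],&w=w^{\rm av}(x_1,\dots,x_k),&\fs=w.
\end{array}
\]

\subsection{The three main steps}
For $e=\{a,b\}$ regard the entry $H_e$ as a vector in $\mathbb R$ or $\mathbb R^2$. Let $\mathfrak c_\gamma(H_e)=O(S_e^{|\gamma|/2})$ be its cumulants, and let $\partial_e^\gamma$ be the corresponding derivatives in $X_e$. For a large fixed $R$ put
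\begin{gather*}
\cD=\partial_s+\sum_e\sum_{2\le|\gamma|<R}\frac{|\gamma|}2s^{|\gamma|/2-1}\frac{\mathfrak c_\gamma(H_e)}{\gamma!}\partial_e^\gamma,\qquad
\nabla_eF=\sum_{1\le|\gamma|\le R}S_e^{|\gamma|/2}|\partial_e^\gamma F|,\\
\cQ(F)=\Bigl(\eta_s\sum_e(\nabla_eF)^2\Bigr)^{1/2}+\max_e\nabla_eF,\qquad\cN(F)=\eta_s|\cD F|+\cQ(F).
\end{gather*}
At each point $(s,X)$, both $\cQ$ and $\cN$ are seminorms. A \emph{resolvent polynomial} $F(s,X)$, $0\le s\le t_F$, is a polynomial of bounded degree in the resolvent entries, whose coefficients have $C^1$ norm at most $N^C$ as functions of $s$.

\begin{prop}[Interpolation]\label{prop:int}
Assume that the hypotheses below hold for every fixed $R$ and large $N$, with $c>0$ independent of $R$.

(a) Consider at most $N^C$ resolvent polynomials with $|F(0,0)|\le N^{-c}$. Let $\Omega_s$ be the set of $X$ such that $|F(s,X)|\le2$ whenever $t_F\ge s$. Suppose that on each $\Omega_s$ all resolvent entries are $O(1)$, and $\cN(F)\le N^{-c}$ whenever $t_F\ge s$. Then $\sqrt sH\in\Omega_s$ w.v.h.p.

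(b) Let $F$ be a resolvent polynomial with $F(0,0)=0$, and let $\Lambda\ge N^{-C}$ be deterministic. Suppose that for $s\le t$, at $X=\sqrt sH$, all resolvent entries are $O(1)$ w.v.h.p.\ and $\cN(F)\prec\Lambda$. Then $F(t,\sqrt tH)\prec\Lambda$.
\end{prop}

\begin{prop}[Block Bounds]\label{prop:block}
Let $\lambda=N^\nu$ with $\nu>0$ fixed. Let $\mathcal U$ consist of the coordinate vectors and two further unit vectors. For each $s$, w.v.h.p., all $z\in\cZ$, $u\in\mathcal U$ and $x,y$ satisfy
\begin{equation}\label{eq:block}
|G_{xu}|\lesssim\om_{xu},\qquad\|\sqrt{S^x}Gu\|\lesssim\sqrt B\,\om_{xu},\qquad\|\sqrt{S^x}G\sqrt{S^y}\|\le\lambda B\om_{xy}.
\end{equation}
For $k\le2$ and special observables, $\cX\prec w$ in both the averaged and the isotropic case.
\end{prop}

\begin{prop}[Local Chains]\label{prop:chains}
Every local chain satisfies $\cX\prec\fs$, where in the isotropic case with $k=1$ we replace $\cX$ by $(G-m+s^{3/2}m^4K)_{uv}$. Moreover,
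\begin{equation}\label{eq:Mb}
(M_{[1,k]})_{qq}\prec w(q,x_1,\dots,x_{k-1},q).
\end{equation}
\end{prop}

For $k\le2$, \eqref{eq:Mb} holds with $\lesssim$, by \eqref{eq:c3} and \eqref{eq:c4}. The three propositions are proved in Sections~\ref{sec:int}, \ref{sec:block} and \ref{sec:chains}, respectively.

\subsection{Proof of Theorem~\ref{thm}}
Take $s=1$. For $k\ge2$, Cauchy--Schwarz, \eqref{eq:Mb} and \eqref{eq:c3} give $(M_{[1,k]})_{uv}\prec w$ and $\Tr[M_{[1,k]}A_k]\prec w^{\rm av}/B$ for local chains. So \eqref{eq:laws}--\eqref{eq:law1} hold for local chains, with the site $x_j$ replacing $A_j$ on the right and $1$ replacing $\tri{A_1}$.

For a general $A_j$ with minimizer $a^j$, write $A_j=\sum_xa^j_xA_{j,x}$, where $A_{j,x}=A_jS^x/\sum_ya^j_yS^y$ and $0/0=0$. Then $|A_{j,x}|\le S^x$. All left-hand sides are multilinear in the observables, and for $k\ge2$
\[
\sum_{x_1,\dots,x_k}\prod_{j=1}^ka^j_{x_j}\sqrt{\Up_{x_jx_{j+1}}}=\Tr\prod_{j=1}^k\Bigl(\sqrt{a^j_x\Up_{xy}a^{j+1}_y}\Bigr)_{x,y}\le U^{\rm av}.
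\]
Here the indices are cyclic, and we bounded the trace by the product of the Hilbert--Schmidt norms. The isotropic case is the same, with a row and a column vector at the ends. For $k=1$ use $\sum_xa_x^1=\tri{A_1}$. \qed

\section{Estimates for a single chain}\label{sec:single}

Everything in this section is deterministic.

\subsection{The drift}
For $i\le j$ and diagonal $A$, let $G^{ij}(A)=G_{[1,i]}AG_{[j,k]}$. Let $M^{ij}(A)$ be its deterministic approximation and $Y^{ij}(A)$ the difference.

\begin{lemma}[Identities for $M$]\label{lem:M}
We have $\partial_sM_{[1,k]}=\sum_{i<j}M^{ij}(\cS[M_{[i,j]}])$. If $A_1=I$ and $z_{1,s}\ne z_{2,s}$, the resolvent identity $G_1G_2=(G_1-G_2)/(z_{1,s}-z_{2,s})$, applied in $G_{[1,k]}$, remains valid when each chain is replaced by its approximation.
\end{lemma}

The proof is in Section~\ref{sec:det}. We have $\partial_sG=-mG^2$ and $\E[HTH]=\cS[T]+\cT[T]$ for deterministic $T$. Here $\cT[T]_{ab}=\mathbf 1_{a\ne b}S_{ab}T_{ba}$ in the real case, and $\cT=0$ in the complex case. Hence
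\begin{equation}\label{eq:drift}
\cD Y_{[1,k]}=\sum_{i\le j}G^{ij}(\cS[Y_{[i,j]}])+\sum_{i<j}Y^{ij}(\cS[M_{[i,j]}])+\cR ,
\end{equation}
where $\cR$ collects the terms with $\cT$ and the derivatives of order at least three. Denote the contributions of the two sums to $\cD\cX$ by ${\rm I}_{ij}$ and ${\rm II}_{ij}$. The \emph{linear term} $L_j={\rm II}_{j,j+1}$ is $\cX$ with $A_j$ replaced by $\Theta_sA_j$, for the pair $z_j,z_{j+1}$.

An averaged chain has one more linear term. Let $G'=G_kA_kG_1=M'+Y'$, where $M'$ is its approximation, and let $(T,T')=\sum_{ab}T_{aa}S_{ab}T'_{bb}$. Then $L_k=(Y_{[1,k]},M')$ is $\cX$ with $A_k$ replaced by $\Theta_sA_k$. Since $S$ is symmetric, ${\rm I}_{1k}=(Y_{[1,k]},G')$, and ${\rm II}_{1k}=(M_{[1,k]},Y')$ for $k\ge2$. Thus
\begin{equation}\label{eq:1k}
{\rm I}_{1k}=L_k+(Y_{[1,k]},Y'),\qquad{\rm I}_{1k}+{\rm II}_{1k}=L_k+(G_{[1,k]},Y')\quad(k\ge2).
\end{equation}

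\subsection{Power counting}
For an isotropic chain, an \emph{end term} is a term of $\cR$ in which all derivatives hit $G_1$, or all hit $G_k$.

\begin{lemma}[Error Terms]\label{lem:err}
Assume \eqref{eq:block}, and consider a local chain with $u,v\in\mathcal U$.

(i) $\cQ(\cX)\lesssim\lambda^k\fs$. The contribution of $\cR$ to $\eta_s\cD\cX$ is $O(\lambda^k\fs)$, apart from the end terms, which contribute $O(\lambda^k\sqrt{N/\ell}\,\fs)$.

(ii) Write ${\rm I}_{ij}$, ${\rm II}_{ij}$, $L_k$ and $(G_{[1,k]},Y')$ as sums over $q$ containing, respectively, the fluctuations
\[
\Tr[Y_{[i,j]}S^q],\qquad Y^{ij}(S^q),\qquad\Tr[Y_{[1,k]}S^q],\qquad\Tr[Y'S^q].
\]
Suppose that this fluctuation is at most $\psi$ times its target size, and that the $M$-factor, if there is one, obeys \eqref{eq:Mb} with $\lesssim$. Then the term is $O(\lambda^k\psi\fs/\eta_s)$.
\end{lemma}

\begin{proof}
Write $A_j=\sqrt{S^{x_j}}C_j\sqrt{S^{x_j}}$ with $\|C_j\|\le1$. By \eqref{eq:block}, every local chain $\Gamma$ satisfies
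\begin{equation}\label{eq:piece}
|\Gamma_{ub}|\lesssim w(u,\dots,b),\qquad\sum_bS_{ab}|\Gamma_{ub}|^2\lesssim B\,w(u,\dots,a)^2,
\end{equation}
and $|\Gamma_{uv}|\lesssim w(u,\dots,v)$ if its length is at least two. We suppress a factor $\lambda$ for each observable.

The resolvent $G_j$ sits between $x_{j-1}$ and $x_j$. Here $x_0=x_k$ in the averaged case, while $x_0=u$ and $x_k=v$ in the isotropic case. Put $\rho_j(a)=\om_{x_{j-1}a}\om_{ax_j}/\om_{x_{j-1}x_j}$. By \eqref{eq:c2},
\begin{equation}\label{eq:rho}
\rho_j\lesssim1,\qquad\sum_a\rho_i(a)\rho_j(a)\lesssim\ell,\qquad\sum_a\rho_j(a)\lesssim\ell .
\end{equation}
The exception is the last sum at an end of an isotropic chain, where Cauchy--Schwarz gives only $\sqrt{N\ell}$.

An $r$-th derivative in the entry $\{a,b\}$ is a sum of products $\Pi_{ab}$ of entries of subchains, which we call \emph{pieces}. They have $r$ ends at $a$ and $r$ ends at $b$. If each $b$ is replaced by $a$, the product of their weights is $O(w\prod_j\rho_j(a))$, where $j$ runs over the resolvents that were hit. We estimate $\sum_{ab}S_{ab}^{r/2}|\Pi_{ab}|$, $r\ge2$, in three steps, and call each factor $\sqrt B$ a \emph{gain}.
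\begin{itemize}
\item[(R1)] By \eqref{eq:c3}, a factor $\sqrt{S_{ab}}$ moves one end from $b$ to $a$ in the weights and leaves $W^{-1/2}\lesssim\sqrt B$. Do this $r-2$ times.
\item[(R2)] The sum $\sum_bS_{ab}$ moves the last two ends, by Cauchy--Schwarz and \eqref{eq:c3}. By \eqref{eq:piece}, each of them that belongs to a piece with only one end at $b$ yields a gain.
\item[(R3)] In the sum over $a$, up to two remaining pieces $\Gamma_{ua}$ or $\Gamma_{av}$ yield a gain each. Indeed, apply $\varphi\lesssim S\varphi$ to the product $\varphi$ of the other weights, then use Cauchy--Schwarz and \eqref{eq:piece}.
\end{itemize}

Since $\eta_s\ell B=1$, the bounds on $\cR$ follow from \eqref{eq:rho} once we have two gains in the averaged case and three in the isotropic case. An averaged $\cT$-term is $\Gamma_{ba}\Gamma'_{ba}$ and has two gains from (R2). For $r=3$, some piece has exactly one end at $b$, by parity, so (R1) and (R2) give one gain each. For $r\ge4$, (R1) suffices. In the isotropic case the two outer pieces always give two gains. The third comes from (R1) if $r\ge3$, and from the middle piece in a $\cT$-term $\Gamma_{ua}\Gamma'_{ba}\Gamma''_{bv}$.

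For $\cQ$ apply the same rules to $S_{ab}^r|\Pi_{ab}|^2$. Now two and four gains are needed, respectively. For $r=1$ they come from $|\Gamma_{ba}|^2$ and $|\Gamma_{ua}|^2|\Gamma'_{bv}|^2$. For $r\ge2$, (R1) gives two, and the square of an outer piece gives two more. Finally, (R1) alone gives $\nabla_e\cX\lesssim W^{-1/2}w$. This proves (i).

In (ii), multiplying the weights gives $\psi B\fs\sum_q\rho_i(q)\rho_j(q)$, with a single $\rho$ if $i=j$. For the isotropic ${\rm I}_{ij}$ we use (R3) twice and obtain this bound with an extra factor $\sqrt B$. That factor pays for the exception in \eqref{eq:rho}, since $BN/\ell\le1$.
\end{proof}

\subsection{Removing the linear terms}
Fix a local chain and a time $t$. Let $J$ be the set of positions of its special observables. We let their sites vary and regard $\cX$ as a function of $\mathbf y=(y_j)_{j\in J}$. The original sites form $\mathbf x$.

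\begin{lemma}[Propagation]\label{lem:prop}
There is a resolvent polynomial $F=\sum_{\mathbf y}\phi_s(\mathbf y)\cX(\mathbf y)$, $s\le t$, with deterministic $\phi_s$ and $\phi_t=\delta_{\mathbf x}$, that has the following property. Suppose that at a point $(s,X)$, for all $\mathbf y$,
\[
\cQ(\cX)+\eta_s\Bigl|\cD\cX-\sum_{j\in J}L_j\Bigr|\le\psi\,w_s(\mathbf y).
\]
If the chain is averaged, suppose also that averaged chains of length $k-1$ with special observables satisfy $|\cX|\le\psi w_s$. Then $\cN(F)\lesssim\psi\,w_t(\mathbf x)$.
\end{lemma}

Note that $F(0,0)=0$. Since $B_s\le B_t$, the lemma also holds with $\fs$ in place of $w$.

\begin{proof}
Let $\phi_s=\bigotimes_{j\in J}P_{s,t}e_{x_j}$, where the $j$-th propagator belongs to the pair around $A_j$. By \eqref{eq:P}, $\partial_s\phi_s$ cancels the linear terms. It therefore suffices to show that
\begin{equation}\label{eq:goal}
\sum_{\mathbf y}|\phi_s(\mathbf y)|\,w_s(\mathbf y)\lesssim w_t(\mathbf x).
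\end{equation}
Put $\pi_j=|P_{s,t}e_{x_j}|$ for $j\in J$, and $\pi_j=e_{x_j}$ otherwise. We claim that the matrix
\[
\Bigl(\sqrt{\pi_j(y)}\,B_s\om^s_{yy'}\sqrt{\pi_{j+1}(y')}\Bigr)_{y,y'}
\]
has operator norm $O(B_t\om^t_{x_jx_{j+1}})$. Insert $\sqrt{\pi_j}\lesssim e_{x_j}+\sqrt{\eta_sB_t}\,\om^t_{x_j\cdot}$. The parts containing a coordinate vector have a single row or column, whose norm is bounded by \eqref{eq:c1} and \eqref{eq:c2}. The remaining part has row and column sums $O(B_t\om^t_{x_jx_{j+1}})$ by \eqref{eq:c2}, so Schur's test applies. With $\|f\|_j^2=B_s\sum_y\pi_j(y)f(y)^2$, we obtain
\begin{equation}\label{eq:schur}
B_s^n\sum_{y_1,\dots,y_n}f(y_1)g(y_n)\prod_{j\le n}\pi_j(y_j)\prod_{j<n}\om^s_{y_jy_{j+1}}\lesssim\|f\|_1\|g\|_n\prod_{j<n}B_t\om^t_{x_jx_{j+1}} .
\end{equation}
By \eqref{eq:c4},
\begin{equation}\label{eq:ends}
\|\om^s_{u\cdot}\|_j^2\lesssim B_t(\om^t_{ux_j})^2,\qquad\|\om^t_{u\cdot}\|_j^2\lesssim\frac{\ell_t}{\ell_s}B_t(\om^t_{ux_j})^2.
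\end{equation}
The first bound proves \eqref{eq:goal} for isotropic chains. In an averaged chain with a non-special observable or an unsaturated pair, some position has $\pi_j\lesssim e_{x_j}+\Up_\circ e_{x_j}$. Cut the chain there, apply the isotropic bound with $u=v=e_{y_j}$, and sum over $y_j$ by \eqref{eq:c3}.

It remains to treat averaged chains in which all observables are special and all pairs are saturated, so $k\ge2$. Let $\Theta$ and $\Theta'$ belong to positions $1$ and $2$. Put $f=\Theta_te_{x_1}$, and let $g$ be the second factor of $\phi_s$. We replace the first two factors by
\begin{equation}\label{eq:phi}
\Bigl(\delta_{x_1y_1}+(t-s)\bigl(f(y_1)-f(y_2)\bigr)\Bigr)g(y_2).
\end{equation}
Let $\bar\phi_s$ be the majorant obtained by taking absolute values of the two summands. We prove \eqref{eq:goal} for $\bar\phi_s$. The summand with $\delta_{x_1y_1}$ has just been treated. For the other, (A5), (A4) and the triangle inequality in \eqref{eq:c2} give
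\begin{align*}
\sum_{y_1}\eta_s|f(y_1)-f(y_2)|\,B_s\om^s_{y_ky_1}\om^s_{y_1y_2}
&\lesssim\frac{B_t}{\ell_s}\sum_{y_1}d_t(y_1,y_2)\,\om^s_{y_2y_1}\Bigl(\om^t_{y_1x_1}\om^t_{x_1y_k}+(\om^t_{x_1y_2})^2\om^t_{y_1y_k}\Bigr)\\
&\lesssim\frac{\ell_s}{\ell_t}B_t\,\om^t_{x_1y_2}\om^t_{x_1y_k}.
\end{align*}
Now apply \eqref{eq:schur} to positions $2,\dots,k$. The factor $\ell_s/\ell_t$ cancels the loss in the second bound of \eqref{eq:ends}.

The subtraction in \eqref{eq:phi} adds to $\cD F$ a term with coefficient $-\varrho(y_2)$ in the first two positions. Since $f=\Theta_se_{x_1}+(t-s)\Theta_sf$ and the row sums of $\Theta_s$ are constant,
\[
\varrho(y)=-(\Theta_s)_{yx_1}g(y)+(t-s)\sum_{y'}\bigl(f(y)-f(y')\bigr)\bigl((\Theta_s)_{yy'}g(y)-(\Theta'_s)_{yy'}g(y')\bigr).
\]
This coefficient does not depend on $y_1$, and $\sum_{y_1}S^{y_1}=I$. By Lemma~\ref{lem:M} and the assumption on length $k-1$, it multiplies a quantity of size $O(\psi\eta_s^{-1}w_s^{\rm av}(y,y_3,\dots,y_k))$. Now $|\Theta_s|,|\Theta'_s|\lesssim\Up_s$, and by \eqref{eq:c2}
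\[
(\Up_s)_{yy'}\,w_s^{\rm av}(y,y_3,\dots)\lesssim\min\bigl\{w_s^{\rm av}(y',y,y_3,\dots),\,w_s^{\rm av}(y,y',y_3,\dots)\bigr\}.
\]
Use the first option for the terms with $g(y)$, and the second for the term with $g(y')$. The additional drift is then $O(\psi\eta_s^{-1}\sum\bar\phi_sw_s)=O(\psi w_t/\eta_s)$.
\end{proof}

\section{Block bounds: Proof of Proposition~\ref{prop:block}}\label{sec:block}

Put $\delta=\delta_0/4$. We may assume $\nu\le\delta/8$. By (A2) we can fix $0<\eps\le\nu$ so small that
\[
\mu^t_{xy}:=B_t\,\ell_t^\eps\,(\om^t_{xy})^{1-\eps}\le\tfrac12\lambda B_t\om^t_{xy}.
\]
Fix an integer $p\ge16/\eps^2$. Take a sufficiently fine grid of polynomially many times, containing $1$ and the jumps of $\eta_s$. We apply Proposition~\ref{prop:int}(a) to the following functions, for all grid times $t=t_F$ and all sites, spectral parameters in $\cZ$ and vectors in $\mathcal U$.
\begin{itemize}
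\item[(F1)] $F/(\psi_kw_t)$, where $F$ is given by Lemma~\ref{lem:prop} for an averaged chain of length $k\le2$ with special observables. Here $\psi_1=\lambda^2$ and $\psi_2=\lambda^5$.
\item[(F2)] $F/(N^{-\delta}w_t)$, for the corresponding isotropic chains.
\item[(F3)] $\Tr(Z^*Z)^p$, where $Z=\sqrt{A^x}G\sqrt{A^y}/\mu^t_{xy}$, and $A^x=P_{s,t}S^x\ge S^x$ for the pair $z,\bar z$.
\end{itemize}
At $(0,0)$ the functions (F1) and (F2) vanish. There $G=m$ and $(A^x)_{aa}\lesssim(\Up_t)_{xa}$, so $\|Z\|\lesssim W^{-\eps}$ and (F3) is $O(NW^{-2p\eps})$.

Let $X\in\Omega_s$. The first grid time $t\ge s$ has $\eta_t=\eta_s$, and the corresponding $F$ differs negligibly from $\cX$. So for $k\le2$ and special observables,
\begin{equation}\label{eq:apriori}
|\cX^{\rm av}|\lesssim\psi_kw,\qquad|\cX^{\rm iso}|\lesssim N^{-\delta}w,\qquad\|\sqrt{S^x}G\sqrt{S^y}\|\le2\mu^s_{xy}.
\end{equation}
This implies \eqref{eq:block}, because $|u_x|\lesssim\om_{xu}$ and $\|\sqrt{S^x}Gu\|^2=(G^*S^xG)_{uu}$. In particular the resolvent entries are $O(1)$. As $\nu$ is arbitrary, the proposition follows once we show that $\cN\le N^{-c}$ on $\Omega_s$ for (F1)--(F3).

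\subsection{Chains of length at most two}
For (F1) use the first identity in \eqref{eq:1k}. The term $(Y_{[1,k]},Y')$ is estimated like $L_k$, with an extra factor $N^{-\delta}$ from $Y'_{qq}$. Lemmas~\ref{lem:err} and \ref{lem:prop} give $\cN(F)\lesssim(\lambda+N^{-\delta}\psi_1)w_t$ for $k=1$, and $\cN(F)\lesssim(\lambda^2\psi_1+N^{-\delta}\psi_2)w_t$ for $k=2$. For (F2) they give
\[
\cN(F)\lesssim\lambda^2\psi_2\sqrt{B_sN/\ell_s}\;w_t\le\lambda^7N^{-2\delta}w_t .
\]
After normalization, all these bounds are $O(1/\lambda)$.

\subsection{The Schatten norm}\label{sec:schatten}
Here $B,\ell,\om,\mu_{ab}$ without a time index refer to $t$, and $\mu=\mu_{xy}$. Let $\widehat Z=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$ and $|\widehat Z|=(\widehat Z^2)^{1/2}$. Then (F3) is $F=\frac12\Tr\widehat Z^{2p}$. On $\Omega_s$ we have $\|\widehat Z\|\le2$ and, by H\"older's inequality, $\Tr|\widehat Z|^{2p-h}\lesssim N^{h/2p}$. Put
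\[
\alpha_a=\mu^{-1/2}\bigl(0,\sqrt{A^y}G^*e_a\bigr),\qquad\beta_a=\mu^{-1/2}\bigl(\sqrt{A^x}Ge_a,0\bigr).
\]
The derivative of $\widehat Z$ in the direction $e_ae_b^*$ is $-\beta_a\alpha_b^*-\alpha_a\beta_b^*$. The functions
\[
f_a(n)=\langle\alpha_a,|\widehat Z|^n\alpha_a\rangle,\qquad g_a(n)=\langle\beta_a,|\widehat Z|^n\beta_a\rangle
\]
are log-convex in $n\ge0$. By \eqref{eq:block}, \eqref{eq:c4} and \eqref{eq:c2},
\[
f_a(0)\lesssim\bar f_a:=B\om_{ay}^2/\mu,\qquad g_a(0)\lesssim\bar g_a:=B\om_{ax}^2/\mu,\qquad\bar f_a\bar g_a\lesssim1 .
\]
Every estimate below has a counterpart with $f,y$ and $g,x$ exchanged.

For $\varphi$ as in \eqref{eq:c5}, viewed also as a diagonal matrix, we have
\begin{equation}\label{eq:key}
\sum_b\varphi(b)g_b(n)\le\frac{\Tr|\widehat Z|^n}\mu\bigl\|\sqrt{A^x}G\varphi G^*\sqrt{A^x}\bigr\|
\lesssim\frac{\Tr|\widehat Z|^n}{\mu\,\eta_s}\min\Bigl\{\eta_t\sum_q\varphi(q)\mu_{xq}^2,\ \mu_{xx}\max\varphi\Bigr\}.
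\end{equation}
The first option uses $\varphi\lesssim(\eta_t/\eta_s)\sum_q\varphi(q)A^q$, which is \eqref{eq:c5}. The second uses the Ward identity $GG^*=\im G/\im z_s$. Both then use $\|\sqrt{A^x}G\sqrt{A^q}\|\le2\mu_{xq}$, which holds on $\Omega_s$.

\medskip\noindent\textbf{Step 1: the improvement.} Let $I(n,n')=\eta_s\sum_{ab}S_{ab}f_a(n)g_b(n')$. We claim that
\begin{equation}\label{eq:I}
I(n,2p-2-n)\lesssim N^{2/p}\ell^{-\eps^2/2}\lesssim N^{-\eps^2/8},\qquad1\le n\le2p-3.
\end{equation}
Take $\varphi(b)=B\om_{by}^{2-2\eps}/\mu\gtrsim\bar f_b$. By \eqref{eq:key} and \eqref{eq:c2},
\begin{equation}\label{eq:key2}
\eta_s\sum_b\varphi(b)g_b(n)\lesssim\min\{1,\ell^{-\eps}\om_{xy}^{-2}\}\Tr|\widehat Z|^n .
\end{equation}
In particular $I(0,2p-2)\lesssim N^{1/p}$.

Next, expand $A^y=\sum_q(P_{s,t})_{qy}S^q$. Use $\|\sqrt{A^x}G\sqrt{S^q}\|_{\rm HS}\lesssim\sqrt B\om_{xq}$ for the first resolvent below, and \eqref{eq:apriori} for the second:
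\[
\bigl\|\sqrt{A^x}GA^yG^*\sqrt{S^b}\bigr\|_{\rm HS}\lesssim\sum_q\bigl(\delta_{qy}+\eta_sB\om_{qy}^2\bigr)\sqrt B\,\om_{xq}\,\mu^s_{qb}\lesssim\sqrt B\,\om_{xy}\,\mu_{yb}.
\]
The last step uses $\om_{xq}\om_{qy}\lesssim\om_{xy}$ and H\"older's inequality, in the form
\[
\sum_q\om_{yq}(\om^s_{qb})^{1-\eps}\le\Bigl(\sum_q\om_{yq}\om^s_{qb}\Bigr)^{1-\eps}\Bigl(\sum_q\om_{yq}\Bigr)^\eps\lesssim(\ell_s\om_{yb})^{1-\eps}\ell^\eps .
\]
Squaring and dividing by $\mu^3$ gives $\sum_aS_{ab}f_a(2)\lesssim\om_{xy}^{2\eps}\varphi(b)$. The minimum in \eqref{eq:key2} is at most $\ell^{-\eps^2}\om_{xy}^{-2\eps}$, so $I(2,2p-4)\lesssim N^{2/p}\ell^{-\eps^2}$. Thus the Ward identity gives the improvement for nearby blocks, and the exponent $1-\eps$ gives it for distant ones.

The same bounds hold for $I(2p-2,0)$ and $I(2p-4,2)$. Log-convexity of $n\mapsto I(n,2p-2-n)$ now gives \eqref{eq:I}.

\medskip\noindent\textbf{Step 2: a rough bound for all derivatives.} Consider a term $\Pi_{ab}$ of an $r$-th derivative of $F$ in which $h\le r$ resolvents are hit. It is a product of $r-h$ resolvent entries and $h$ factors $\langle\gamma,\widehat Z^{n_i}\gamma'\rangle$, with $\sum_in_i=n:=2p-h$. Among the vectors $\gamma,\gamma'$, each resolvent that is hit supplies one $\alpha$ and one $\beta$, located at $a$ or $b$.

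Put $\tau_c=f_c(n)/\bar f_c+g_c(n)/\bar g_c\lesssim1$. By log-convexity $f_c(n_i)\lesssim\bar f_c\,\tau_c^{n_i/n}$, and likewise for $g$. If $n=0$, read $1/h$ for the exponent. By Cauchy--Schwarz, $|\Pi_{ab}|$ is therefore bounded by $C(\tau_a+\tau_b)$ times $h$ factors $\bar f^{1/2}$ and $h$ factors $\bar g^{1/2}$. Move these factors to the site of $\tau$ by \eqref{eq:c3}, as in (R1) and (R2). This gives $S_{ab}^{r/2}|\Pi_{ab}|\lesssim W^{-r/2}$ and, for $r\ge2$,
\begin{equation}\label{eq:rough}
\eta_s\sum_{ab}S_{ab}^{r/2}|\Pi_{ab}|\lesssim W^{1-r/2}\eta_s\sum_a\tau_a(\bar f_a\bar g_a)^{1/2}\lesssim\lambda^2W^{1-r/2}N^{r/2p}.
\end{equation}
The last step is the first option of \eqref{eq:key} with $\varphi(a)=\om_{ay}/\om_{ax}$, together with its counterpart.

\medskip\noindent\textbf{Step 3: conclusion.} Step 2 bounds $\max_e\nabla_eF$, the terms of $\cQ(F)$ with $r\ge2$, and the terms of $\eta_s\cD F$ with $r\ge3$, by negative powers of $N$. The contribution of $r=1$ to $\cQ(F)^2$ is $O(I(2p-1,2p-1))=O(I(2,2p-4))$. It remains to consider $\partial_sF$ and the second derivatives, of which there are three kinds.
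\begin{itemize}
\item \emph{Both derivatives hit one resolvent.} Combined with $\partial_sG=-mG^2$, the resolvent entry in $\Pi_{ab}$ becomes an entry of $G-m$ or its adjoint. By \eqref{eq:apriori}, this improves \eqref{eq:rough} by $N^{-\delta}$.
\item \emph{They hit adjacent resolvents.} Then one factor is, say, $\langle\alpha_c,\alpha_d\rangle=\mu^{-1}(GA^yG^*)_{cd}$. Its deterministic part is diagonal, so it does not contribute to $\cT$. Through $\cS$ it replaces $A^y$ by $\Theta_sA^y$, which cancels $\partial_sA^y$. Its fluctuation is $O(N^{-\delta}(\bar f_c\bar f_d)^{1/2})$ by \eqref{eq:apriori} and \eqref{eq:c4}. Again \eqref{eq:rough} improves by $N^{-\delta}$.
\item \emph{Otherwise} the two factors have exponents $n,n'\ge1$ with $n+n'=2p-2$. Each derivative puts an $\alpha$ at one of $a,b$ into one factor, and a $\beta$ at the other site into the other factor. By Cauchy--Schwarz the contribution is $O(I(n,n')+I(n',n))$, and \eqref{eq:I} applies.
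\end{itemize}
Thus $\cN(F)\le N^{-c}$, with $c>0$ independent of $R$. \qed

\section{Chains of any length: Proof of Proposition~\ref{prop:chains}}\label{sec:chains}

By Proposition~\ref{prop:block}, Lemma~\ref{lem:err} holds in the sense of $\prec$, without powers of $\lambda$, for all deterministic vectors. By Lemma~\ref{lem:prop} and Proposition~\ref{prop:int}(b), a chain satisfies $\cX\prec\psi\fs$ at all times as soon as
\begin{equation}\label{eq:suff}
\eta_s\Bigl(\cD\cX-\sum_{j\in J}L_j\Bigr)\prec\psi\fs
\end{equation}
at all times, for a deterministic constant $\psi\ge1$. In the averaged case we also need the law for length $k-1$. We use induction on $k$ and, for fixed $k$, on the number of non-special observables. In particular, $L_j$ for $j\notin J$ is covered by the induction hypothesis and Lemma~\ref{lem:err}(ii).

\subsection{Averaged chains and $M$-bounds}
Let $k\le2$. If all observables are special, the law is part of Proposition~\ref{prop:block}. Otherwise we may assume that $A_k$ is not special, since $\cX$ is cyclic for $k=2$ by the formula for $M_{[1,2]}$. The fluctuation in ${\rm I}_{1k}$ then has fewer non-special observables, and Lemma~\ref{lem:err} gives \eqref{eq:suff} with $\psi=1$.

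For $k\ge3$ use the second identity in \eqref{eq:1k}. Apart from $\cR$ and the linear terms, every term then contains only fluctuations and $M$-factors of length less than $k$. Again Lemma~\ref{lem:err} gives \eqref{eq:suff} with $\psi=1$.

To close the induction we prove \eqref{eq:Mb} for length $k$. By the law just proved, \eqref{eq:piece} and \eqref{eq:c3},
\[
\cS[M_{[1,j]}]_{qq}=\Tr[G_{[1,j]}S^q]-\Tr[Y_{[1,j]}S^q]\prec w(q,x_1,\dots,x_{j-1},q),\qquad j\le k .
\]
Insert this, $|(A_1)_{qq}|\lesssim B\om_{qx_1}^2$, and \eqref{eq:Mb} for shorter chains into \eqref{eq:M}. The triangle inequality in \eqref{eq:c2} gives \eqref{eq:Mb}.

\subsection{Isotropic chains}
All terms ${\rm I}_{ij}$ are now controlled by the averaged laws. The terms ${\rm II}_{ij}$ in \eqref{eq:suff} are controlled by induction. Only the end terms remain. For $k=1$, from now on $\cX$ includes the correction $s^{3/2}m^4K_{uv}$, and we count its derivative as an end term.

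\begin{lemma}[End Terms]\label{lem:end}
Let $\psi\ge1$. Suppose that $\cX\prec\psi\fs$ for isotropic chains of length at most two with special observables, for all vectors. Then the end terms of any local chain contribute $O_\prec((1+N^{-\delta_0/2}\psi)\fs)$ to $\eta_s\cD\cX$.
\end{lemma}

\begin{proof}
Since $|K|\lesssim W^{-1/2}S$, Cauchy--Schwarz, \eqref{eq:c1} and \eqref{eq:c3} give, for $n=1,2$,
\begin{equation}\label{eq:K}
\begin{gathered}
\om_{Ku,v}\lesssim W^{-1/2}\om_{uv},\qquad\om_{u,Ke_b}\lesssim W^{-1}\om_{ub},\\
|(K^n)_{ub}|\lesssim W^{-n/2}\sqrt B\,\om_{ub},\qquad|(K^n)_{uv}|\lesssim\sqrt N\,W^{-n/2}\sqrt B\,\om_{uv}.
\end{gathered}
\end{equation}
By taking adjoints it suffices to treat $G=G_1$. Let $\Gamma=G_{[1,k]}$. In the proof of Lemma~\ref{lem:err}, an end term with four gains contributes $\sqrt{BN/\ell}\,\fs\le N^{-\delta_0/2}\fs$. All terms of order $r\ge4$ have four gains.

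The $\cT$-term occurs only for real $H$. Then $G$ is symmetric, and the term equals
\[
\sum_b(GS^bG)_{ub}\Gamma_{bv}-\sum_bS_{bb}G_{ub}G_{bb}\Gamma_{bv}.
\]
By assumption $(GS^bG)_{ub}\prec B|u_b|+\psi B^{3/2}\om_{ub}$. Since $\sum_bS_{ab}|u_b|^2\lesssim B\om_{au}^2$, rule (R3) applies to $|u_b|$ as it does to a piece. So both sums have four gains, up to the factor $\psi$.

The third-order term is $-\frac32\sqrt s\,(G\,\E'[H'GH'GH']\,\Gamma)_{uv}$, where $\E'$ averages over an independent copy $H'$ of $H$. By assumption and \eqref{eq:K}, $(G-m)_{cd}\prec\psi\sqrt B\om_{cd}$. Hence we may replace the two inner resolvents by $m$: the error has a fourth gain, up to $\psi$. We are left with $-\frac32\sqrt s\,m^2$ times
\[
(GK\Gamma)_{uv}=\sum_b(G-m)_{u,Ke_b}\Gamma_{bv}+m\,\Gamma_{Ku,v}.
\]
Here $(G-m)_{u,Ke_b}\prec\psi W^{-1}\sqrt B\om_{ub}$, so by (R3) the sum has four gains, up to $\psi$. If $k\ge2$, then $\Gamma_{Ku,v}\prec W^{-1/2}w\lesssim\fs$. If $k=1$, the assumption, \eqref{eq:K} and $W\ge\sqrt N$ give
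\[
G_{Ku,v}=mK_{uv}+O_\prec\bigl((1+\psi W^{-1/2})\fs\bigr).
\]
The resulting term $-\frac32\sqrt s\,m^4K_{uv}$ cancels the derivative of the correction.
\end{proof}

By Proposition~\ref{prop:block} and \eqref{eq:K}, the assumption of the lemma holds with $\psi=N$. The lemma and \eqref{eq:suff} improve any such $\psi$ to $1+N^{-\delta_0/2}\psi$. After boundedly many iterations we may take $\psi=1$. The end terms of every chain are then $O_\prec(\fs/\eta_s)$, and the induction gives $\cX\prec\fs$ for all local chains. \qed

\section{Cumulant expansion: Proof of Proposition~\ref{prop:int}}\label{sec:int}

The cumulant identity $\E H_e^i\,g(H_e)=\sum_\gamma\mathfrak c_{\gamma+e_i}(H_e)\,\E\partial^\gamma g(H_e)/\gamma!$ is exact for polynomials $g$; here $H_e^i$ is a real coordinate of $H_e$. For $\Phi=\Phi(s,\sqrt sH)$ we have
\[
\frac{d}{ds}\E\Phi=\E\,\partial_s\Phi+\frac1{2\sqrt s}\sum_e\E\,H_e\cdot\partial_e\Phi .
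\]
Apply the identity to the Taylor polynomial of degree $R-2$ of $\partial_e\Phi$ at $H_e=0$. This gives
\begin{equation}\label{eq:cum}
\Bigl|\frac d{ds}\E\Phi-\E\,\cD\Phi\Bigr|\lesssim\sum_e\E\Bigl[(1+|h_e|^R)\,S_e^{R/2}\sup\max_{|\gamma|=R}|\partial_e^\gamma\Phi|\Bigr],
\end{equation}
where the supremum is over the replacements of $H_e$ by $\theta H_e$, $0\le\theta\le1$.

For a smooth function $f$ on $\mathbb C=\mathbb R^2$, the chain rule gives
\begin{equation}\label{eq:chain}
\nabla_ef(F)\lesssim\sum_{n=1}^R|f^{(n)}(F)|(\nabla_eF)^n,\qquad|\cD f(F)|\lesssim|f'(F)||\cD F|+\sum_{n=2}^R|f^{(n)}(F)|\sum_e(\nabla_eF)^n .
\end{equation}
Take $f(F)=(|F|^2+N^{-c})^L$ with a large integer $L$, so that $|f^{(n)}|\lesssim N^{cn/2}f$. Then $\cN(F)\le N^{-c}$ implies $\cN(f(F))\lesssim N^{-c/2}f(F)$.

(a) Let $V=\sum_{F:\,t_F\ge s}f(F)$ and $\Phi=\chi(V)$. Here $\chi$ is smooth and nondecreasing, equals the identity on $[0,1]$, and is constant on $[2,\infty)$. The derivatives of $\Phi$ vanish unless $V\le2$, which forces $X\in\Omega_s$. There $\cN(V)\lesssim N^{-c/2}V$. Since $V^n|\chi^{(n)}(V)|\lesssim\chi(V)$, \eqref{eq:chain} gives $\cN(\Phi)\lesssim N^{-c/2}\Phi$ everywhere.

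On $\Omega_s$ the resolvent entries are bounded. So for $|\gamma|=r\le R$,
\[
N^{c/2}S_e^{r/2}|\partial_e^\gamma F|\lesssim\min\{N^{-c/2},N^CW^{-r/2}\}\le N^{-c'r},
\]
with $C$ and $c'>0$ independent of $r$ and $R$. By the chain rule, the right-hand side of \eqref{eq:cum} is $O(N^{2-c'R})$. Given $D$, choose $R$ large. Then
\begin{equation}\label{eq:gron}
\frac d{ds}\E\Phi\lesssim\frac{N^{-c/2}}{\eta_s}\E\Phi+N^{-D}.
\end{equation}
At the times $t_F$ the function $\Phi$ can only jump down, and $\int_0^1ds/\eta_s\lesssim\log N$. Gr\"onwall's inequality gives $\mathbb P(V\ge1)\le\E\Phi\lesssim N^{C-cL}+N^{-D}$. Since $L$ and $D$ are arbitrary, (a) follows.

(b) Fix any $c>0$ and take $\Phi=f(F/(N^{2c}\Lambda))$. Exceptional events are negligible in \eqref{eq:cum}, because $\|G\|\le N$. W.v.h.p.\ $|H_e|\le N^{-1/8}$, so by the resolvent identity the entries stay bounded when $H_e$ is replaced by $\theta H_e$. The right-hand side of \eqref{eq:cum} is therefore $O(N^{CL}W^{-R/2}+N^{-D})$. Choosing $R$ after $L$, we obtain \eqref{eq:gron} and conclude as before. \qed

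\section{Deterministic facts: Proof of Lemmas~\ref{lem:control} and \ref{lem:M}}\label{sec:det}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
The bounds on $B$ follow from the definition of $\ell$, since $BN/\ell=\max\{N/W^2,1/(N\eta)\}$. Apply (A1) to the pair $\pm i\eta_t$. It gives $S\lesssim\Up_t$ and $\sum_a(\om^t_{xa})^2\gtrsim\ell_t$. By (A3), $\om^t_{xx}\gtrsim1$, and then $\om^s\lesssim\om^t$. Next, (A3) with $\eta=N^{-1+\delta_0}$, where $\om^\eta\sim1$, gives $\sum_a\om^t_{xa}\lesssim\ell_t$. This proves \eqref{eq:c1}.

For sites, \eqref{eq:c2} follows from (A3). The squared versions are linear in $|u_x|^2$ and $|v_y|^2$, so they extend to vectors. Taking $s=\circ$ gives \eqref{eq:c3}, because $\ell_\circ\sim W\sim1/B_\circ$.

We turn to $\Theta_t$. If $\eta>1$, the Neumann series gives $|\Theta_t|\le\Theta(z,\bar z)\lesssim\Up_\circ$, where $z$ is the member of the pair with the larger $|m|$. If $\eta\le1$ and $t|\xi|\le|m(i)|^2$, it gives $|\Theta_t|\lesssim\Theta(i,-i)\lesssim\Up_\circ$. In both cases $\eta_t\sim1$, so $d_t\sim1$ and the regularity is trivial.

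Otherwise $m(z_t/\sqrt t)=\sqrt t\,m(z)$ has modulus at least $|m(i)|^2=(3-\sqrt5)/2$. Hence $|z_t/\sqrt t|\le3$, and $z_t/\sqrt t\in\mathbb D$. Its imaginary part has modulus at least $\eta_t$ and comparable to $\eta_t$. Since $t\Theta_t=\Theta(z_t/\sqrt t,z_t'/\sqrt t)$, (A1) gives the bounds on $|\Theta_t|$, and (A5) gives the regularity when $\eta_t\ge(W/N)^2$. Now \eqref{eq:c4} follows from $t-s\lesssim\eta_s$ and \eqref{eq:c2}.

If $\eta_t<(W/N)^2$, choose $s$ with $(W/N)^2\le\eta_s<2(W/N)^2$. If there is no such $s$, then $W\sim N$ and $d_t\sim1$. Otherwise write $\Theta_t=P_{s,t}\Theta_s$. The row sums of $|P_{s,t}|$ are $O(\eta_s/\eta_t)$, so the regularity passes from $s$ to $t$.

For \eqref{eq:c5}, note that $T=P_{s,t}S\ge0$ has row sums $(1-s\xi)/(1-t\xi)\sim\eta_s/\eta_t$, and $T\lesssim\Up_\circ+\eta_s\Up_t$. By \eqref{eq:c1}, $\sum_qT_{aq}/\om^t_{aq}\lesssim\eta_s/\eta_t$. So at least half the mass of each row lies on sites $q$ with $\om^t_{aq}\ge c$. For those sites $\om^t_{qu}\sim\om^t_{au}$ by \eqref{eq:c2}, and hence $\varphi(q)\sim\varphi(a)$.
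\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
Let $\mathbf A$ be a strictly upper triangular $k\times k$ array of diagonal matrices, and let $\mathbf Z={\rm diag}(z_{j,s})+\mathbf A$. With $\cS$ acting on each entry, the equation
\begin{equation}\label{eq:dyson}
(\mathbf Z+s\cS[\mathbf M])\mathbf M=-1
\end{equation}
has a unique upper triangular solution $\mathbf M_s(\mathbf A)$ with diagonal $\mathbf m={\rm diag}(m_j)$. Compare its entries with \eqref{eq:M}. By induction, $\mathbf M_{ij}$ is the sum, over $i=i_0<\dots<i_n=j$, of the approximations of the chains $G_{i_0}A_{i_0i_1}G_{i_1}\cdots G_{i_n}$. In particular, $\mathbf M_{ij}=M_{[i,j]}$ when the only nonzero entries of $\mathbf A$ are $A_{j,j+1}=A_j$.

Since $\mathbf Z+s\cS[\mathbf M]={\rm diag}(z_j)+\mathbf m+\mathbf A+s\cS[\mathbf M-\mathbf m]$, we have
\[
\mathbf M_{s+h}(\mathbf A)=\mathbf M_s\bigl(\mathbf A+h\,\cS[\mathbf M_{s+h}(\mathbf A)-\mathbf m]\bigr).
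\]
Differentiating at $h=0$ gives the first identity.

For the second, conjugate \eqref{eq:dyson} by the scalar matrix $1+cE_{12}$, where $c=(z_{1,s}-z_{2,s})^{-1}$ and $E_{12}$ is a matrix unit. This commutes with $\cS$. It replaces the entries $A_{12}=I$ and $A_{13}=0$ by $0$ and $cA_2$. For $k\ge3$, the $(1,k)$ entry shows that $M_{[1,k]}+cM_{[2,k]}$ is the approximation of $c\,G_1A_2G_{[3,k]}$. For $k=2$ it gives $M_{[1,2]}=c(m_1-m_2)$.
\end{proof}

\end{document}
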